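\documentclass[reqno]{amsart}
\usepackage{amssymb,eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\Rom}[1]{\ensuremath{\mathrm{Rom}(#1)}}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\kk}{\Bbbk}
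\newcommand{\eps}{\varepsilon}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\tr}{\mathtt{r}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\begin{document}

\title{Lattice identities of tame and wild algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"atzer's 1971 problem on sublattices of Tamari lattices led Santocanale and Wehrung to nontrivial identities valid in all Tamari lattices, and later to one valid in all permutohedra. The lattices in both families are lattices of torsion classes of finite-dimensional algebras.

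We prove that tameness of the algebra is enough to produce such an identity. We introduce a sequence \Rom{n} of nontrivial lattice identities, such that every nontrivial lattice identity implies one of them, and we prove that \Rom{6} holds in the lattice of torsion classes of \emph{every} tame algebra over an algebraically closed field. On the other hand, the lattice of torsion classes of a strictly wild algebra satisfies no nontrivial identity.

In particular, a connected acyclic quiver is Dynkin or Euclidean if{f} its lattice of torsion classes satisfies a nontrivial identity, if{f} that lattice satisfies \Rom{6}. The same identity characterizes tameness among strongly simply connected algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

For a finite-dimensional algebra~$\Lambda$ over an algebraically closed field~$\kk$, a \emph{torsion class} is a class of finite-dimensional $\Lambda$-modules closed under quotients and extensions. Ordered by inclusion, the torsion classes form a lattice $\tors\Lambda$. The path algebra of a linearly oriented path on~$n-1$ vertices gives the \emph{Tamari lattice}~$\sA(n)$. More generally, Dynkin quivers give Reading's \emph{Cambrian lattices} (cf. Reading~\cite{Read06}, Ingalls and Thomas~\cite{InTh09}), and the preprojective algebras of type~A give the \emph{permutohedra}~$\sP(n)$ (cf. Demonet \emph{et al.}~\cite{DIRRT}).

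Gr\"atzer~\cite{Gr71} raised the problem of describing the sublattices of the~$\sA(n)$, and Geyer~\cite{Geyer94} conjectured that they are all the finite \emph{bounded} lattices, that is, the finite bounded homomorphic images of free lattices. Santocanale and Wehrung~\cite{SaWe13} refuted this with their \emph{Gazpacho identities}, and asked whether the permutohedra also satisfy a nontrivial identity. They found one in~\cite{SaWe18}; it fails in a lattice with $3{,}338$ elements. Both proofs rest on the combinatorics of subdivisions of a finite chain, which is special to type~A.

For an arbitrary algebra, the lattice $\tors\Lambda$ is semidistributive (Garver and McConville~\cite{GaMc19}), and even completely semidistributive and completely congruence uniform~\cite{DIRRT}. These properties entail no nontrivial identity, because the finite bounded lattices generate the variety of all lattices (Day~\cite{Day77}). Various stronger conditions have been characterized. Luo and Wei~\cite{LuWe23} treat distributivity. For a connected acyclic quiver, the functorially finite torsion classes form a lattice if{f} the quiver is Dynkin or has at most two vertices (Iyama, Reiten, Thomas, and Todorov~\cite{IRTT}), and the lattice of all torsion classes is left modular if{f} the quiver is Dynkin or Kronecker (Asai, Iyama, Mousavand, and Paquette~\cite{AIMP}). This leaves the following question:
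\begin{center}\em
For which algebras does the lattice of torsion classes\\ satisfy a nontrivial identity?
\end{center}

We answer it for all tame algebras and for all strictly wild algebras. In Section~\ref{S:Rom} we introduce the \emph{Romanesco identities}~\Rom{n}. Each of them is nontrivial (Proposition~\ref{P:Nontriv}), and every nontrivial lattice identity implies one of them (Proposition~\ref{P:Weakest}). Our main result, Theorem~\ref{T:Tame}, states that \emph{the identity~\Rom{6} holds in~$\tors\Lambda$ for every tame algebra~$\Lambda$}. The identity depends neither on the algebra nor on the number of its simple modules. The existence of a nontrivial identity for permutohedra follows from the special case of quivers of type~A. Moreover, a single finite bounded lattice lies outside the variety generated by the torsion lattices of all tame algebras (Corollary~\ref{C:Geyer}).

The proof uses no classification of tame algebras or of their modules. We show in Section~\ref{S:Indep}, for an arbitrary algebra, that a failure of \Rom{h+1} produces an extension with indecomposable kernel that has~$2^h$ independent pushouts. The main step compares two pairs of filtrations, and it doubles the number of pushouts each time it is applied. We then show in Sections~\ref{S:Ext} and~\ref{S:Tame} that a tame algebra allows at most~$16$ such pushouts. This part adapts two classical tools, namely the five subspace problem and the count of parameters in module varieties (cf. Drozd~\cite{Drozd}, de la Pe\~na~\cite{Pena91}).

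In the opposite direction, we construct in Section~\ref{S:Quiver}, for each nontrivial identity, a quiver whose torsion classes violate it. It follows that \emph{the torsion classes of a strictly wild algebra satisfy no nontrivial identity} (Theorem~\ref{T:Wild}). Hence \emph{a hereditary or strongly simply connected algebra is tame if{f} its torsion classes satisfy~\Rom{6}} (Theorem~\ref{T:Dich}). For quivers, one lattice identity thus singles out the Dynkin and Euclidean diagrams.

Algebras that are wild but not strictly wild are covered only in part (Corollary~\ref{C:Bricks} and Proposition~\ref{P:Rad2}). Some of them do satisfy nontrivial identities, since a local algebra has only two torsion classes. We do not know whether all of them do.

\subsection*{A remark on terminology}
We count the representation-finite algebras among the tame ones, and \emph{wild} means not tame. By Drozd's theorem~\cite{Drozd}, this agrees with the usual meaning of wildness.

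\section{Basic notation and terminology}\label{S:Nota}

We write $[n]=\set{1,\dots,n}$. Lattice terms are built from variables by binary meets and joins, and they are printed in Sans Serif. Since an equation amounts to two inequalities, an \emph{identity} will be an inequality $\sfs\leq\st$ between terms. It is \emph{nontrivial} if it fails in some lattice. Our reference for free and bounded lattices is Freese, Je\v{z}ek, and Nation~\cite{FJN}.

The field~$\kk$ is algebraically closed. All algebras and modules are finite-dimensional over~$\kk$, and $\md\Lambda$ is the category of left $\Lambda$-modules. A \emph{brick} is a nonzero module whose nonzero endomorphisms are all invertible. All quivers are finite.

An algebra~$\Lambda$ is \emph{tame} if for each~$n$ there are finitely many $\Lambda$-$\kk[T]$-bimodules~$H_i$, free of rank~$n$ over~$\kk[T]$, such that all but finitely many isomorphism classes of indecomposable $n$-dimensional modules contain a module $H_i/H_i(T-\lambda)$ with $\lambda\in\kk$. It is \emph{strictly wild} if for every algebra~$\Gamma$ there is a fully faithful, exact, $\kk$-linear functor $\md\Gamma\to\md\Lambda$. (The equivalent definition by means of the free algebra on two generators goes back to Brenner~\cite{Bren74}.) We shall use the following standard facts, for which we refer to Simson and Skowro\'nski~\cite{SiSk07}. Tameness passes to quotient algebras and to the opposite algebra. An algebra with a strictly wild quotient is strictly wild. The path algebra of a connected acyclic quiver is tame if the quiver is Dynkin or Euclidean, and otherwise it is wild and strictly wild.

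A finite family of submodules of a module~$M$ is \emph{irredundant} if no member is contained in the sum of the others. The \emph{breadth} of~$M$ is the largest size of such a family.

\begin{lemma}\label{L:Breadth}
The breadth of a module is the largest length of a semisimple subquotient. The breadth of $M'\oplus M''$ is at most the sum of the breadths of~$M'$ and~$M''$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_d$ be irredundant, with sum~$U$, and let~$V_l$ be the sum of all~$U_{l'}$ with $l'\neq l$. Then~$U_l$ maps onto $U/V_l\neq0$, and it maps to zero in~$U/V_{l'}$ for $l'\neq l$. Hence~$U$ maps onto $\bigoplus_lU/V_l$, thus onto a semisimple module of length~$d$. Conversely, the preimages of the summands in a decomposition of a semisimple subquotient into simple modules form an irredundant family. The second statement follows, as every subquotient of $M'\oplus M''$ is an extension of a subquotient of~$M''$ by a subquotient of~$M'$.
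\end{proof}

\section{Basic concepts about torsion classes}\label{S:Tors}

For $\bx\in\tors\Lambda$, we denote by~$\bx^\perp$ the class of all modules~$Y$ such that $\Hom(X,Y)=0$ for each $X\in\bx$. It is closed under submodules and extensions. If~$\bx$ is generated by a class of modules, then it suffices to test the condition on that class. The following facts are well known, see for example Thomas~\cite{Thom21}.

\begin{lemma}\label{L:Tors}
The following statements hold, for all $\bx,\by,\bx_1,\dots,\bx_m\in\tors\Lambda$.
\begin{itemize}
\item[(i)] Every module~$M$ has a largest submodule in~$\bx$, its \emph{$\bx$-torsion submodule}, and the quotient of~$M$ by that submodule belongs to~$\bx^\perp$.
\item[(ii)] $\bigwedge_i\bx_i=\bigcap_i\bx_i$, while $\bigvee_i\bx_i$ consists of the modules having a filtration with each factor in some~$\bx_i$.
\item[(iii)] $(\bigvee_i\bx_i)^\perp=\bigcap_i\bx_i^\perp$, while $(\bigwedge_i\bx_i)^\perp$ consists of the modules having a filtration with each factor in some~$\bx_i^\perp$.
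\item[(iv)] $\bx\nleq\by$ if{f} $\bx\cap\by^\perp$ contains a nonzero module.
\end{itemize}
\end{lemma}

Identities can be transported along full exact embeddings. The mechanism is that of the \emph{EA-duets} of~\cite{SaWe18}.

\begin{lemma}\label{L:Transfer}
Let $\Phi\colon\md\Gamma\to\md\Lambda$ be a fully faithful exact functor. Then every identity that fails in $\tors\Gamma$ fails in~$\tors\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\sfs\leq\st$ fails at a tuple~$\vec\bx$ from $\tors\Gamma$, and let~$\by_i$ be the torsion class generated by~$\Phi(\bx_i)$. We claim that
 \[
 \Phi\bigl(\su(\vec\bx)\bigr)\subseteq\su(\vec\by)\quad\text{and}\quad
 \Phi\bigl(\su(\vec\bx)^\perp\bigr)\subseteq\su(\vec\by)^\perp\,,
 \qquad\text{for each term }\su\,.
 \]
For a variable this follows from the fullness of~$\Phi$. The induction step follows from Lemma~\ref{L:Tors}(ii,iii), because~$\Phi$ preserves filtrations. Hence~$\Phi$ sends any nonzero module of $\sfs(\vec\bx)\cap\st(\vec\bx)^\perp$ to a nonzero module of $\sfs(\vec\by)\cap\st(\vec\by)^\perp$.
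\end{proof}

\section{The Romanesco identities}\label{S:Rom}

In this section we shall define our identities, named after their self-similar shape, and prove that they are the weakest nontrivial ones. We fix a positive integer~$n$.

Consider words in two \emph{row letters}~$\tr_1$, $\tr_2$ and two \emph{column letters}~$\tc_1$, $\tc_2$, the empty word being denoted by~$\eps$. Let~$\WW_n$ be the set of all words with at most~$n$ occurrences of row letters and at most~$n$ occurrences of column letters. For $w\in\WW_n$ we set
 \begin{align*}
 \lo{w}&=\text{the longest prefix of }w\text{ that is empty or ends with a row letter}\,,\\
 \up{w}&=\text{the longest prefix of }w\text{ that is empty or ends with a column letter}\,.
 \end{align*}
The longer of these two words is~$w$, so the pair $(\lo{w},\up{w})$ determines~$w$. We set $\LL_n=\setm{\lo{w}}{w\in\WW_n}$ and $\UU_n=\setm{\up{w}}{w\in\WW_n}$. Elements $p\in\LL_n$ and $q\in\UU_n$ are \emph{linked}, in notation $p\sim q$, if $(p,q)=(\lo{w},\up{w})$ for some $w\in\WW_n$.

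For $p\in\LL_n$ with fewer than~$n$ row letters, $q\in\UU_n$ with fewer than~$n$ column letters, and $i,j\in[2]$, we define nonempty sets by
 \begin{align*}
 R_j(p)&=\setm{w\tr_j}{w\in\WW_n\text{ and }\lo{w}=p}\subseteq\LL_n\,,\\
 C_i(q)&=\setm{w\tc_i}{w\in\WW_n\text{ and }\up{w}=q}\subseteq\UU_n\,.
 \end{align*}

\begin{lemma}\label{L:Links}
Let $w\in\WW_n$, and set $p=\lo{w}$ and $q=\up{w}$. The following statements hold whenever the sets involved are defined.
\begin{itemize}
\item[(i)] The only element of~$R_j(p)$ linked to~$q$ is~$w\tr_j$.
\item[(ii)] The only element of~$C_i(q)$ linked to~$p$ is~$w\tc_i$.
\item[(iii)] The linked pairs in $R_j(p)\times C_i(q)$ are $(w\tr_j,w\tr_j\tc_i)$ and $(w\tc_i\tr_j,w\tc_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
The listed pairs are linked by the words $w\tr_j$, $w\tc_i$, $w\tr_j\tc_i$, and $w\tc_i\tr_j$, respectively.

(i). Suppose that $(v\tr_j,q)=(\lo{e},\up{e})$, where $\lo{v}=p$. If $e\neq v\tr_j$, then~$e$ ends with a column letter, so $e=q$. Then $v\tr_j$ is a prefix of~$w$ longer than $\lo{v}=\lo{w}$, which is impossible. Hence $e=v\tr_j$, so $\up{v}=q$, and so $v=w$. The proof of~(ii) is symmetric.

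(iii). Let $(\lo{e},\up{e})\in R_j(p)\times C_i(q)$. If~$e$ ends with a column letter, then $e=v\tc_i$ with $\up{v}=q$. Now $\lo{v}=\lo{e}$ belongs to~$R_j(p)$ and is linked to~$q$, so $\lo{v}=w\tr_j$ by~(i). Hence $v=w\tr_j$. The other case is symmetric.
\end{proof}

Take a variable~$\sz_p$ for each $p\in\LL_n$, and set $\se_q=\bigvee(\sz_p\mid p\not\sim q)$ for each $q\in\UU_n$. This join is nonempty: $\tc_1\tr_1\not\sim\eps$, and no nonempty~$q$ is linked to both~$\tr_1$ and~$\tr_2$. We set $\sa_p=\sz_p$ if~$p$ has~$n$ row letters, and $\sfb_q=\se_q$ if~$q$ has~$n$ column letters. The remaining terms are defined by downward induction:
 \[
 \sa_p=\sz_p\wedge\bigwedge_{j=1}^2\ \bigvee_{p'\in R_j(p)}\sa_{p'}\,,\qquad
 \sfb_q=\se_q\vee\bigvee_{i=1}^2\ \bigwedge_{q'\in C_i(q)}\sfb_{q'}\,.
 \]
The \emph{Romanesco identity of order~$n$} is
 \begin{equation}
 \sa_\eps\leq\sfb_\eps\,.\tag{\Rom{n}}
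 \end{equation}
We shall handle it through the following notion.

\begin{definition}\label{D:Config}
An \emph{$n$-configuration} in a lattice~$L$ consists of elements~$\ba_p$ (for $p\in\LL_n$) and~$\bb_q$ (for $q\in\UU_n$) of~$L$ such that
\begin{itemize}
\item[(C1)] $\ba_p\leq\bb_q$ whenever $p\not\sim q$;
\item[(C2)] $\ba_p\leq\bigvee(\ba_{p'}\mid p'\in R_j(p))$ whenever $R_j(p)$ is defined;
\item[(C3)] $\bb_q\geq\bigwedge(\bb_{q'}\mid q'\in C_i(q))$ whenever $C_i(q)$ is defined.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:Config}
A lattice satisfies~\Rom{n} if{f} $\ba_\eps\leq\bb_\eps$ for each of its $n$-configurations.
\end{lemma}

\begin{proof}
The values of the terms~$\sa_p$ and~$\sfb_q$, under any assignment, form an $n$-configuration. Conversely, given an $n$-configuration, assign~$\ba_p$ to~$\sz_p$. By downward induction, $\sa_p$ takes the value~$\ba_p$, while the value of~$\sfb_q$ is at most~$\bb_q$.
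\end{proof}

\begin{proposition}\label{P:Nontriv}
The identity \Rom{n} is nontrivial.
\end{proposition}

\begin{proof}
Set $\ba_p=\setm{q\in\UU_n}{p\sim q}$, and let~$L$ be the lattice of all unions, the empty one included, of sets of the form~$\ba_p$. Let~$\bb_q$ be the largest member of~$L$ that does not contain~$q$. Then (C1) is clear, and (C2) follows from Lemma~\ref{L:Links}(i). The meet in~(C3) is a union of sets~$\ba_p$ disjoint from~$C_i(q)$. By Lemma~\ref{L:Links}(ii), none of those sets contains~$q$, so~(C3) holds. Finally, $\eps\in\ba_\eps\setminus\bb_\eps$.
\end{proof}

\begin{proposition}\label{P:Weakest}
Let $\sfs\leq\st$ be a nontrivial identity, where the terms~$\sfs$ and~$\st$ have nesting depth at most~$n$. Then every lattice satisfying $\sfs\leq\st$ satisfies~\Rom{n}.
\end{proposition}

\begin{proof}
We attach a subterm~$\sigma(p)$ of~$\sfs$ to each $p\in\LL_n$, and a subterm~$\tau(q)$ of~$\st$ to each $q\in\UU_n$, in such a way that $\sigma(\lo{w})\leq\tau(\up{w})$ is nontrivial for each $w\in\WW_n$. We start with $\sigma(\eps)=\sfs$ and $\tau(\eps)=\st$, and proceed by induction on the length of words.
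\begin{itemize}
\item If $\sigma(\lo{w})$ is a variable, then $\sigma(w\tr_j)$ is that variable.
\item If $\sigma(\lo{w})=\su_1\wedge\su_2$, then $\sigma(w\tr_j)=\su_j$.
\item If $\sigma(\lo{w})=\su_1\vee\su_2$, then $\sigma(w\tr_j)$ is a term~$\su_m$ such that $\su_m\leq\tau(\up{w})$ is nontrivial.
\end{itemize}
The terms $\tau(w\tc_i)$ are defined dually. If~$p$ has~$n$ row letters, then~$\sigma(p)$ is a variable, and dually.

Now take an $n$-configuration in a lattice satisfying $\sfs\leq\st$. Assign to each variable~$\sx$ the join of $\bigwedge_q\bb_q$ and of all~$\ba_p$ with $\sigma(p)=\sx$, and denote by~$|\su|$ the resulting value of a term~$\su$. By~(C2) and induction on~$\sigma(p)$, we get $\ba_p\leq|\sigma(p)|$. If $\tau(q)=\sx$, then no~$p$ with $\sigma(p)=\sx$ is linked to~$q$, so $|\sx|\leq\bb_q$ by~(C1). By~(C3) and induction on~$\tau(q)$, it follows that $|\tau(q)|\leq\bb_q$ for each~$q$. Therefore, $\ba_\eps\leq|\sfs|\leq|\st|\leq\bb_\eps$.
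\end{proof}

\section{From filtrations to independent extensions}\label{S:Indep}

In this section we shall translate a failure of a Romanesco identity into a statement about extensions of modules (Proposition~\ref{P:Failure}). The algebra~$\Lambda$ is arbitrary. For the next two lemmas we fix an $n$-configuration in~$\tors\Lambda$. By~(C1),
 \begin{equation}\label{Eq:Hom}
 X\in\ba_p\,,\quad Y\in\bb_q^\perp\,,\quad\text{and}\quad\Hom(X,Y)\neq0
 \qquad\text{imply that}\qquad p\sim q\,.
 \end{equation}
For $w\in\WW_n$, a \emph{$w$-pair} is a pair of modules $N\subseteq J$ such that $0\neq N\in\ba_{\lo{w}}$ and $J\in\bb_{\up{w}}^\perp$. The following lemma, which is the key step, finds two independent pairs inside a given one.

\begin{lemma}\label{L:Split}
Let $w\in\WW_n$ have fewer than~$n$ letters of each of the two kinds, and let $N\subseteq J$ be a $w$-pair. Then there are submodules $A_i\subseteq N$ and $M_i\subseteq M_i^+\subseteq J$, for $i\in[2]$, such that the following statements hold for each $i\in[2]$.
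\begin{itemize}
\item[(i)] $A_i\subseteq M_i^+\cap M_{3-i}$.
\item[(ii)] $(A_i+M_i)/M_i\subseteq M_i^+/M_i$ is a $w_i$-pair, for a word~$w_i$ of the form $w\tr_j\tc_i$ or $w\tc_i\tr_j$.
\item[(iii)] $J/M_i^+$ has a filtration with each factor in~$\bb_{q'}^\perp$ for some $q'\in C_i(\up{w})$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $p=\lo{w}$ and $q=\up{w}$. By~(C3) and Lemma~\ref{L:Tors}(iii), there are filtrations
 \[
 0=J^i_0\subseteq J^i_1\subseteq\cdots\subseteq J^i_{m_i}=J\,,\quad\text{with }
 J^i_\alpha/J^i_{\alpha-1}\in\bb_{q(i,\alpha)}^\perp\text{ and }q(i,\alpha)\in C_i(q)\,,
 \]
for $i\in[2]$. For a submodule~$A$ of~$N$, let $\rho_i(A)$ be the least~$\alpha$ such that $A\subseteq J^i_\alpha$.

A \emph{step with label $p'\in R_1(p)\cup R_2(p)$} is a pair $A'\subseteq A$ of submodules of~$N$ such that $A/A'\in\ba_{p'}$. By~(C2) and Lemma~\ref{L:Tors}(ii), for each $j\in[2]$ there is a chain of steps from~$0$ to~$N$ with all labels in~$R_j(p)$. Say that a step $A'\subseteq A$ \emph{rises at~$i$} if $\rho_i(A')<\rho_i(A)$. In that case, setting $\alpha=\rho_i(A)$, the inclusion induces a nonzero map $A/A'\to J^i_\alpha/J^i_{\alpha-1}$. Hence, by~\eqref{Eq:Hom},
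 \begin{equation}\label{Eq:Rise}
 \text{the label of a step }A'\subseteq A\text{ rising at }i
 \text{ is linked to }q(i,\rho_i(A))\,.
 \end{equation}

Some step rises at both~$1$ and~$2$, for example the step from~$0$ to the first nonzero term of one of the chains above. Among all steps $A'\subseteq A$ rising at both~$1$ and~$2$, choose one with $\rho_1(A)+\rho_2(A)$ maximal, and set $\alpha_i=\rho_i(A)$. Let its label belong to~$R_j(p)$. That label is linked to an element of~$C_1(q)$ and to an element of~$C_2(q)$. By Lemma~\ref{L:Links}(iii), it equals~$w\tr_j$, and $q(i,\alpha_i)=w\tr_j\tc_i$ for each $i\in[2]$. By the same lemma,
 \begin{equation}\label{Eq:Forbid}
 \text{no element of }R_{3-j}(p)\text{ is linked to }q(1,\alpha_1)
 \text{ or to }q(2,\alpha_2)\,.
 \end{equation}

Now follow a chain of steps from~$0$ to~$N$ with labels in~$R_{3-j}(p)$. Let $D'\subseteq D$ be its first step such that $\rho_i(D)\geq\alpha_i$ for some~$i$; it exists because $A\subseteq N$. Then $\rho_1(D')<\alpha_1$ and $\rho_2(D')<\alpha_2$. For each~$i$ with $\rho_i(D)\geq\alpha_i$, the step rises at~$i$, so $\rho_i(D)>\alpha_i$ by~\eqref{Eq:Rise} and~\eqref{Eq:Forbid}. By the maximality of $\alpha_1+\alpha_2$, this cannot happen for both values of~$i$. The two remaining cases are symmetric, so we may assume that
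 \[
 \beta=\rho_1(D)>\alpha_1\quad\text{and}\quad\rho_2(D)<\alpha_2\,.
 \]
We set
 \[
 (A_1,M_1,M_1^+)=(D,J^1_{\beta-1},J^1_\beta)\,,\qquad
 (A_2,M_2,M_2^+)=(A,J^2_{\alpha_2-1},J^2_{\alpha_2})\,.
 \]
The two inequalities above give~(i), and~(iii) is clear. The modules $(A_1+M_1)/M_1$ and $(A_2+M_2)/M_2$ are nonzero quotients of~$D/D'$ and~$A/A'$, respectively. Hence~(ii) follows from~\eqref{Eq:Rise} and Lemma~\ref{L:Links}(iii).
\end{proof}

\begin{lemma}\label{L:Iterate}
Let $h\geq0$, and let $w\in\WW_n$ begin with~$\tr_1\tc_1$ and have at most~$n-h$ letters of each of the two kinds. For every $w$-pair $N\subseteq J$, there are submodules $K_l\subseteq J$ and elements $z_l\in N$, for $l\in[2]^h$, such that
 \[
 J/K_l\in\ba_\eps^\perp\quad\text{and}\quad
 (z_l\in K_{l'}\Leftrightarrow l\neq l')\,,\qquad\text{for all }l,l'\in[2]^h\,.
 \]
\end{lemma}

\begin{proof}
If $q\in\UU_n$ begins with~$\tr_1$, then $\eps\not\sim q$, so $\bb_q^\perp\subseteq\ba_\eps^\perp$ by~(C1). This applies to~$\up{w}$ and to all elements of the sets~$C_i(\up{w})$. In particular, for $h=0$ we may take the zero submodule and any nonzero element of~$N$.

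Let $h>0$ and apply Lemma~\ref{L:Split}. By the observation above, $J/M_i^+\in\ba_\eps^\perp$ for each $i\in[2]$. Apply the induction hypothesis to the $w_i$-pair of Lemma~\ref{L:Split}(ii), and lift the result to~$J$. We obtain submodules~$K_{il}$ with $M_i\subseteq K_{il}\subseteq M_i^+$ and elements $z_{il}\in A_i$, for $l\in[2]^{h-1}$, such that $M_i^+/K_{il}\in\ba_\eps^\perp$, and $z_{il}\in K_{il'}$ if{f} $l\neq l'$. Since~$\ba_\eps^\perp$ is closed under extensions, it contains~$J/K_{il}$. Finally, if $i'\neq i$, then $z_{il}\in A_i\subseteq M_{i'}\subseteq K_{i'l'}$ for all~$l$ and~$l'$.
\end{proof}

For $\eta\in\Ext^1(Y,Z)$, we denote by~$f\eta$ its pushout along a map $f\colon Z\to Q$, and by~$\eta g$ its pullback along a map~$g$ into~$Y$. In this way $\Ext^1(Y,Q)$ is an $\End(Q)$-$\End(Y)$-bimodule.

\begin{proposition}\label{P:Failure}
Suppose that \Rom{h+1} fails in $\tors\Lambda$. Then there are a torsion class~$\bu$, modules $Z,Q\in\bu$ and $Y\in\bu^\perp$ with~$Z$ indecomposable, and $\eta\in\Ext^1(Y,Z)$, such that the $\End(Q)$-submodule $\Hom(Z,Q)\eta$ of $\Ext^1(Y,Q)$ has breadth at least~$2^h$.
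\end{proposition}

\begin{proof}
By Lemmas~\ref{L:Config} and~\ref{L:Tors}(iv), there are an $(h+1)$-configuration in~$\tors\Lambda$ and a nonzero module $B\in\ba_\eps\cap\bb_\eps^\perp$. By~(C2), $B$ has a nonzero submodule in~$\ba_p$ for some $p\in R_1(\eps)$. By~\eqref{Eq:Hom} and Lemma~\ref{L:Links}(i), $p=\tr_1$. Set $\bu=\ba_{\tr_1}$. The $\bu$-torsion submodule~$I$ of~$B$ is thus nonzero, and $Y=B/I$ belongs to~$\bu^\perp$.

Since $I\in\bb_\eps^\perp$, it follows from~(C3) that~$I$ has a nonzero quotient in~$\bb_q^\perp$ for some $q\in C_1(\eps)$. By~\eqref{Eq:Hom} and Lemma~\ref{L:Links}(ii), applied to the word~$\tr_1$, we get $q=\tr_1\tc_1$. Let~$Z$ be an indecomposable direct summand of that quotient, and set $E=B/\Ker(I\twoheadrightarrow Z)$. Then $E\in\ba_\eps$, and we let~$\eta$ be the class of the exact sequence
 \[
 0\longrightarrow Z\longrightarrow E\longrightarrow Y\longrightarrow0\,.
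 \]

Now $Z\subseteq Z$ is an $\tr_1\tc_1$-pair. Let~$K_l$ and~$z_l$ be given by Lemma~\ref{L:Iterate}, and set $Q=\bigoplus_lZ/K_l$. Then $Q\in\bu\cap\ba_\eps^\perp$, so $\Hom(E,Q)=0$. Therefore the connecting map $f\mapsto f\eta$ is an isomorphism of $\End(Q)$-modules from $\Hom(Z,Q)$ onto $\Hom(Z,Q)\eta$.

Let $\pi_l\colon Z\to Q$ be the projection onto the summand~$Z/K_l$. Every element of $\sum_{l'\neq l}\End(Q)\pi_{l'}$ vanishes at~$z_l$, while~$\pi_l$ does not. Hence the~$2^h$ submodules $\End(Q)\pi_l$ of $\Hom(Z,Q)$ form an irredundant family.
\end{proof}

\section{Extensions over a tame algebra}\label{S:Ext}

In this section we shall bound the breadth of the extension modules attached to a torsion class of a tame algebra (Proposition~\ref{P:Four}). We denote by $\md_\Lambda(n)$ the affine variety of all $\Lambda$-module structures on~$\kk^n$. The following count of parameters is classical (cf. de la Pe\~na~\cite{Pena91}), and we include its proof.

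\begin{lemma}\label{L:Count}
Let~$\Lambda$ be tame and let $\varphi\colon X\to\md_\Lambda(n)$ be a morphism of varieties. Suppose that for each module~$E$, the set $\setm{x\in X}{\varphi(x)\cong E}$ has dimension at most~$e$. Then $\dim X\leq n+e$.
\end{lemma}

\begin{proof}
A module of dimension~$n$ has at most~$n$ indecomposable summands. Taking one parameter for each summand, we obtain finitely many morphisms $\psi_a\colon\kk^n\to\md_\Lambda(n)$ such that every module of dimension~$n$ is isomorphic to some~$\psi_a(\lambda)$. By Chevalley's theorem, each set $\setm{(x,\lambda)}{\varphi(x)\cong\psi_a(\lambda)}$ is constructible in $X\times\kk^n$. Its fibers over~$\kk^n$ have dimension at most~$e$, so its dimension is at most~$n+e$. The projections of these finitely many sets cover~$X$.
\end{proof}

\begin{proposition}\label{P:Four}
Let~$\Lambda$ be tame, and let $\bu\in\tors\Lambda$, $Q\in\bu$, and $Y\in\bu^\perp$.
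\begin{itemize}
\item[(i)] If~$Y$ is indecomposable, then the left $\End(Q)$-module $\Ext^1(Y,Q)$ has breadth at most~$4$.
\item[(ii)] If~$Q$ is indecomposable, then the right $\End(Y)$-module $\Ext^1(Y,Q)$ has breadth at most~$4$.
\end{itemize}
\end{proposition}

\begin{proof}
The duality $\Hom_\kk(-,\kk)$ turns~(ii) into~(i) for the opposite algebra, so we only prove~(i). Set $R=\End(Q)$, $S=\End(Y)$, and $M=\Ext^1(Y,Q)$. Suppose that the conclusion fails. By Lemma~\ref{L:Breadth}, there are $R$-submodules $G'\subseteq G$ of~$M$ such that~$G/G'$ is semisimple of length~$5$. We shall encode quintuples of subspaces in $\Lambda$-modules, and contradict Lemma~\ref{L:Count}.

In order to control the action of~$S$, fix a composition series $0=M_0\subset\cdots\subset M_t=M$ of the $R$-$S$-bimodule~$M$, and set $F_j=M_j/M_{j-1}$. The nilpotent ideal $\rad S$ annihilates~$F_j$. Since~$Y$ is indecomposable, $S=\kk\oplus\rad S$. Hence~$S$ acts on~$F_j$ by scalars, and~$F_j$ is a simple $R$-module.

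Set $N_j=M_j+G'$ and $G_j=G\cap N_j$. There are natural maps
 \begin{equation}\label{Eq:Graded}
 F_j\twoheadrightarrow N_j/N_{j-1}\hookleftarrow G_j/G_{j-1}\,.
 \end{equation}
Hence $G_j\neq G_{j-1}$ for exactly five indices $j_1<\cdots<j_5$, and for those indices both maps in~\eqref{Eq:Graded} are isomorphisms. For each $\nu\in[5]$, choose a complement~$U_\nu$ of $G_{j_\nu-1}/G'$ in the semisimple module~$G_{j_\nu}/G'$. Then~$U_\nu$ is simple, so it is generated by the class of some $\xi_\nu\in G$, and $G_{j_\nu}/G'=U_1\oplus\cdots\oplus U_\nu$.

Let~$m$ be a positive integer and set $V=\kk^{2m}$. Let~$X$ be the variety of all quintuples $x=(x_1,\dots,x_5)$ of injective linear maps $\kk^m\to V$, so that $\dim X=10m^2$. Denote by~$V_\nu(x)$ the image of~$x_\nu$. Identify $\Ext^1(Y^{2m},Q)$ with $M\otimes_\kk V$, and consider the following list of its elements:
 \begin{align*}
 &\xi\otimes v\,,&&\text{for }\xi\text{ in a fixed $\kk$-basis of }G'
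 \text{ and }v\text{ in the standard basis of }V\,,\\
 &\xi_\nu\otimes x_\nu(v)\,,&&\text{for }\nu\in[5]
 \text{ and }v\text{ in the standard basis of }\kk^m\,.
 \end{align*}
This list has $b=(2\dim G'+5)m$ terms, so it is the class of an extension
 \[
 0\longrightarrow Q^b\longrightarrow E(x)\longrightarrow Y^{2m}\longrightarrow0\,.
 \]
The dimension of~$E(x)$ is~$cm$, for a constant~$c$ independent of~$m$. Once cocycles representing a basis of~$M$ are chosen, $\Lambda$ acts on~$E(x)$ by block triangular matrices whose entries are affine functions of~$x$. Thus $x\mapsto E(x)$ is a morphism $X\to\md_\Lambda(cm)$.

Let $U(x)$ be the $R$-submodule of $M\otimes V$ generated by our list, that is, the image of the connecting map $\Hom(Q^b,Q)\to\Ext^1(Y^{2m},Q)$. We claim that for $j=j_\nu$,
 \begin{equation}\label{Eq:Recover}
 \text{the image of }U(x)\cap(M_j\otimes V)\text{ in }F_j\otimes V
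 \text{ is }F_j\otimes V_\nu(x)\,.
 \end{equation}
Indeed, $U(x)$ contains $G'\otimes V$, with quotient $\bigoplus_{\mu}U_\mu\otimes V_\mu(x)$. By the modular law,
 \[
 \bigl(U(x)\cap(M_j\otimes V)\bigr)+(G'\otimes V)=U(x)\cap(N_j\otimes V)\,,
 \]
and the quotient of the right hand side by $G'\otimes V$ is $\bigoplus_{\mu\leq\nu}U_\mu\otimes V_\mu(x)$. In $N_j/N_{j-1}\cong F_j$, the modules~$U_\mu$ with $\mu<\nu$ map to zero, while~$U_\nu$ maps onto the whole module. This proves~\eqref{Eq:Recover}.

Now let $x,x'\in X$ with $E(x)\cong E(x')$. In both modules the $\bu$-torsion submodule is~$Q^b$, so any isomorphism induces an automorphism of~$Q^b$ and an automorphism~$g$ of~$Y^{2m}$. Pullback along~$g$ then maps~$U(x')$ onto~$U(x)$. This pullback is the multiplication of $M\otimes V=M^{2m}$ by an invertible matrix over~$S$. Hence it preserves each $M_j\otimes V$, and it acts on~$F_j\otimes V$ as $1\otimes\gamma$, where $\gamma\in\GL(V)$ comes from the reduction of that matrix modulo~$\rad S$ and does not depend on~$j$. By~\eqref{Eq:Recover}, $\gamma(V_\nu(x'))=V_\nu(x)$ for each $\nu\in[5]$.

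It follows that~$x$ and~$x'$ lie in the same orbit of the group $\GL(V)\times\GL_m(\kk)^5$, whose dimension is~$9m^2$. By Lemma~\ref{L:Count}, $10m^2\leq cm+9m^2$. This is a contradiction for $m>c$.
\end{proof}

\section{A nontrivial identity for all tame algebras}\label{S:Tame}

We can now prove our main result.

\begin{theorem}\label{T:Tame}
The lattice $\tors\Lambda$ satisfies~\Rom{6}, for every tame algebra~$\Lambda$.
\end{theorem}

\begin{proof}
Suppose otherwise, and let~$\bu$, $Z$, $Q$, $Y$, $\eta$ be given by Proposition~\ref{P:Failure} with $h=5$. Thus $\Hom(Z,Q)\eta$ has breadth at least~$32$.

Write $Y=\bigoplus_{a\in A}Y_a$ with each~$Y_a$ indecomposable, and let $e_a\in\End(Y)$ be the corresponding idempotents. Choose a minimal subset~$A_0$ of~$A$ such that
 \[
 \eta\in\sum_{a\in A_0}\eta e_a\End(Y)\,.
 \]
The terms of this sum form an irredundant family of $\End(Y)$-submodules of $\Ext^1(Y,Z)$. Since~$Z$ is indecomposable, Proposition~\ref{P:Four}(ii) shows that~$A_0$ has at most four elements.

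If $f\in\Hom(Z,Q)$ and $f\eta e_a=0$ for each $a\in A_0$, then $f\eta=0$. Hence restriction defines an embedding of $\End(Q)$-modules
 \[
 \Hom(Z,Q)\eta\hookrightarrow\bigoplus_{a\in A_0}\Ext^1(Y_a,Q)\,.
 \]
By Proposition~\ref{P:Four}(i) and Lemma~\ref{L:Breadth}, the right hand side has breadth at most~$16$, a contradiction.
\end{proof}

Since gentle algebras are tame (Butler and Ringel~\cite{BuRi87}), Theorem~\ref{T:Tame} applies for example to the non-kissing lattices of Palu, Pilaud, and Plamondon~\cite{PPP21}, and thus to the Grid-Tamari lattices. It also applies to the Cambrian lattices of types~A, D, and~E. Every permutohedron is a subdirect product of Cambrian lattices of type~A \cite[Section~6]{SaWe13}, so every permutohedron satisfies~\Rom{6}.

The tameness assumption can be relaxed as follows.

\begin{corollary}\label{C:Bricks}
If $\Lambda/\ann B$ is tame for every brick~$B$, then $\tors\Lambda$ satisfies \Rom{6}.
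\end{corollary}

\begin{proof}
Suppose that $\ba_\eps\nleq\bb_\eps$ for some $6$-configuration in $\tors\Lambda$, and let~$B$ be a nonzero module of least dimension in $\ba_\eps\cap\bb_\eps^\perp$. That class contains the image of every endomorphism of~$B$, so~$B$ is a brick. Set $\Gamma=\Lambda/\ann B$. By \cite[Theorem~1.1]{DIRRT}, the map $\bx\mapsto\bx\cap\md\Gamma$ is a lattice homomorphism from $\tors\Lambda$ to $\tors\Gamma$. It sends our configuration to a $6$-configuration in $\tors\Gamma$. Since the $\Gamma$-module~$B$ belongs to~$\ba_\eps$ but not to~$\bb_\eps$, the identity \Rom{6} fails in $\tors\Gamma$, which contradicts Theorem~\ref{T:Tame}.
\end{proof}

Geyer's conjecture remains false when Tamari lattices are replaced by the torsion lattices of all tame algebras, even if products and homomorphic images are allowed.

\begin{corollary}\label{C:Geyer}
There is a finite bounded lattice that does not belong to the variety generated by all lattices $\tors\Lambda$ with~$\Lambda$ tame.
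\end{corollary}

\begin{proof}
By Day~\cite{Day77}, every nontrivial identity fails in some finite bounded lattice. Apply this to~\Rom{6}, using Proposition~\ref{P:Nontriv} and Theorem~\ref{T:Tame}.
\end{proof}

\section{A quiver that violates a given identity}\label{S:Quiver}

This section is devoted to the proof of the following result.

\begin{proposition}\label{P:Quiver}
Every nontrivial lattice identity fails in $\tors\kk\Delta$ for some acyclic quiver~$\Delta$.
\end{proposition}

The induction follows the cases of Whitman's solution of the word problem for free lattices~\cite{Whit41}. In the last case, a gluing of four quivers plays the role that doubling plays in Day~\cite{Day77}.

Let~$\Delta$ be an acyclic quiver with vertex set~$\Omega$. For $C\subseteq\Omega$, denote by~$\kk_C$ the representation with~$\kk$ at each vertex of~$C$, zero elsewhere, and the identity map on each arrow within~$C$.

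A \emph{layering} of~$C$ is an ordered partition $(C_1,\dots,C_m)$ of~$C$ into $m\geq1$ nonempty sets, such that no arrow goes from~$C_a$ to~$C_b$ when $a<b$. It yields a filtration of~$\kk_C$ with factors $\kk_{C_1},\dots,\kk_{C_m}$. For a family~$\mathcal{A}$ of nonempty subsets of~$\Omega$, let~$\seq{\mathcal{A}}$ be the family of all sets having a layering by members of~$\mathcal{A}$. This defines a closure operator.

An \emph{overlap} of a pair $(C,D)$ is a nonempty set $W\subseteq C\cap D$ such that no arrow goes from $C\setminus W$ to~$W$, and no arrow goes from~$W$ to $D\setminus W$. The support of any nonzero homomorphism $\kk_C\to\kk_D$ is an overlap of~$(C,D)$.

\begin{definition}\label{D:Model}
A \emph{model} consists of an acyclic quiver, with vertex set~$\Omega$, and of families $\cT_\sx$ and~$\cF_\sx$ of nonempty subsets of~$\Omega$, for each variable~$\sx$, such that no pair in $\cT_\sx\times\cF_\sx$ has an overlap. We define closed families $\cT(\su)$ and $\cF(\su)$, for each term~$\su$, by
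 \begin{align*}
 \cT(\sx)&=\seq{\cT_\sx}\,,&\cF(\sx)&=\seq{\cF_\sx}\,,\\
 \cT(\su\wedge\sv)&=\cT(\su)\cap\cT(\sv)\,,&
 \cF(\su\wedge\sv)&=\seq{\cF(\su)\cup\cF(\sv)}\,,\\
 \cT(\su\vee\sv)&=\seq{\cT(\su)\cup\cT(\sv)}\,,&
 \cF(\su\vee\sv)&=\cF(\su)\cap\cF(\sv)\,.
 \end{align*}
The model \emph{refutes} the identity $\sfs\leq\st$ if $\Omega\in\cT(\sfs)\cap\cF(\st)$.
\end{definition}

Given a model, assign to each variable~$\sx$ the torsion class generated by all~$\kk_C$ with $C\in\cT_\sx$, and denote by~$|\su|$ the resulting value of a term~$\su$. By Lemma~\ref{L:Tors} and induction on~$\su$, we get $\kk_C\in|\su|$ for each $C\in\cT(\su)$, and $\kk_D\in|\su|^\perp$ for each $D\in\cF(\su)$. Hence an identity refuted by the model fails in the lattice of torsion classes of its quiver. It thus suffices to prove the following lemma.

\begin{lemma}\label{L:Refute}
Every nontrivial identity $\sfs\leq\st$ is refuted by some model.
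\end{lemma}

\begin{proof}
We argue by induction on the total length of~$\sfs$ and~$\st$. If $\sfs=\sfs_1\vee\sfs_2$, then some $\sfs_i\leq\st$ is nontrivial, and a model refuting it also refutes $\sfs\leq\st$. The case where~$\st$ is a meet is dual.

Suppose that~$\sfs$ is a variable. Evaluate~$\sfs$ at~$1$, and all other variables at~$0$, in the two-element lattice. By induction on a term~$\su$, if~$\su$ takes the value~$1$, then $\sfs\leq\su$ holds in every lattice. Hence~$\st$ takes the value~$0$. Dually, if~$\st$ is a variable, then $\sfs\leq\st$ fails under some assignment in the two-element lattice. In either case take a single vertex, and set $(\cT_\sx,\cF_\sx)=(\set{\Omega},\varnothing)$ if~$\sx$ has value~$1$, and $(\cT_\sx,\cF_\sx)=(\varnothing,\set{\Omega})$ otherwise. This model refutes $\sfs\leq\st$.

We are left with the case where $\sfs=\sfs_1\wedge\sfs_2$ and $\st=\st_1\vee\st_2$. The four identities $\sfs_i\leq\st$ and $\sfs\leq\st_i$, for $i\in[2]$, are nontrivial. Take models refuting them, with pairwise disjoint vertex sets~$X_i$ and~$Z_i$, respectively, and call these the \emph{old} models. To their disjoint union add a vertex~$o$, and an arrow from each vertex of~$Z_i$ to each vertex of $X_i\cup\set{o}$:
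 \[
 X_1\longleftarrow Z_1\longrightarrow o\longleftarrow Z_2\longrightarrow X_2\,.
 \]
The new quiver is acyclic. The new families~$\cT_\sx$ and~$\cF_\sx$ consist of all members of the corresponding old families, together with the following sets:
\begin{itemize}
\item $C\cup X_i$ and $C\cup\set{o}$ are put in~$\cT_\sx$, for each old member $C\subseteq Z_i$ of~$\cT_\sx$;
\item $D\cup Z_i\cup\set{o}$ is put in~$\cF_\sx$, for each old member $D\subseteq X_i$ of~$\cF_\sx$.
\end{itemize}

We verify that this is a model. Suppose that~$W$ is an overlap of $(C',D')\in\cT_\sx\times\cF_\sx$. If $C'\subseteq X_i$, then $D'\cap X_i$ is an old member of~$\cF_\sx$ and~$W$ is an overlap of $(C',D'\cap X_i)$, which is impossible. Hence~$C'$ is one of~$C$, $C\cup X_i$, $C\cup\set{o}$, for some old member $C\subseteq Z_i$ of~$\cT_\sx$. Each vertex of $C'\setminus C$ receives an arrow from each vertex of~$C$, so~$W$ meets~$C$, and so~$D'$ meets~$Z_i$. If $D'\subseteq Z_i$, then~$W$ is an overlap of the old pair $(C,D')$, which is impossible. Hence $D'=D\cup Z_i\cup\set{o}$ with $\varnothing\neq D\subseteq X_i$. Since~$W$ meets~$Z_i$, it contains $D\cup\set{o}$. But~$C'$ does not meet both~$X_i$ and~$\set{o}$, a contradiction.

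For each term~$\su$, the old families $\cT(\su)$ and $\cF(\su)$ are contained in the new ones. Moreover, by induction on~$\su$,
\begin{itemize}
\item if $C\subseteq Z_i$ is an old member of~$\cT(\su)$, then $C\cup X_i$ and $C\cup\set{o}$ belong to~$\cT(\su)$;
\item if $D\subseteq X_i$ is an old member of~$\cF(\su)$, then $D\cup Z_i\cup\set{o}$ belongs to~$\cF(\su)$.
\end{itemize}
Indeed, these properties pass to intersections of families. They pass to closures as well, by adding the new vertices to the first block of a layering of~$C$, or to the last block of a layering of~$D$.

Finally, let $\set{i,i'}=[2]$. The sets~$X_i$, $Z_1$, $Z_2$ are old members of~$\cT(\sfs_i)$, while~$Z_i$, $X_1$, $X_2$ are old members of~$\cF(\st_i)$. Therefore,
 \[
 \bigl(X_i,\ Z_i\cup\set{o},\ Z_{i'}\cup X_{i'}\bigr)\quad\text{and}\quad
 \bigl(X_i,\ X_{i'}\cup Z_{i'}\cup\set{o},\ Z_i\bigr)
 \]
are layerings of the new vertex set~$\Omega$ by members of~$\cT(\sfs_i)$ and of~$\cF(\st_i)$, respectively. As this holds for both values of~$i$, we obtain that $\Omega\in\cT(\sfs)\cap\cF(\st)$.
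\end{proof}

This completes the proof of Proposition~\ref{P:Quiver}.

\section{An identity that detects the representation type}\label{S:Dich}

Proposition~\ref{P:Quiver}, Lemma~\ref{L:Transfer}, and the definition of strict wildness yield the following counterpart of Theorem~\ref{T:Tame}.

\begin{theorem}\label{T:Wild}
If~$\Lambda$ is strictly wild, then $\tors\Lambda$ satisfies no nontrivial lattice identity.
\end{theorem}

Every wild hereditary algebra is Morita equivalent to a wild path algebra, thus it is strictly wild. By Br\"ustle, de la Pe\~na, and Skowro\'nski~\cite{BPS11}, every wild strongly simply connected algebra is also strictly wild (see Kasjan and Skowro\'nski~\cite{KaSk19} for a survey of that work). The latter class contains all algebras whose quiver is a tree. Combining these facts with Proposition~\ref{P:Nontriv} and Theorems~\ref{T:Tame} and~\ref{T:Wild}, we obtain the following.

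\begin{theorem}\label{T:Dich}
The following are equivalent, for every hereditary or strongly simply connected algebra~$\Lambda$:
\begin{itemize}
\item[(i)] $\Lambda$ is tame;
\item[(ii)] $\tors\Lambda$ satisfies \Rom{6};
\item[(iii)] $\tors\Lambda$ satisfies some nontrivial lattice identity.
\end{itemize}
For the path algebra of a connected acyclic quiver, these conditions hold if{f} the quiver is Dynkin or Euclidean.
\end{theorem}

We conclude with a class of algebras in which wildness and strict wildness differ. There the identity detects the latter.

\begin{proposition}\label{P:Rad2}
Suppose that $(\rad\Lambda)^2=0$. Then $\tors\Lambda$ satisfies \Rom{6} if{f} it satisfies some nontrivial identity, if{f}~$\Lambda$ is not strictly wild.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:Wild} and Corollary~\ref{C:Bricks}, it suffices to assume that~$\Lambda$ is basic and not strictly wild, and to prove that $\Lambda/\ann B$ is tame for each brick~$B$. Since $\rad B$ is semisimple, a simple module occurring in both $B/\rad B$ and $\rad B$ would give a nonzero nilpotent endomorphism of~$B$. Hence the supports~$U$ of $B/\rad B$ and~$V$ of~$\rad B$ are disjoint sets of vertices of the quiver of~$\Lambda$, and only arrows from~$U$ to~$V$ can act nontrivially on~$B$. Those arrows form a quiver~$\Delta$ on $U\cup V$ with no path of length two. Thus~$\kk\Delta$ is a quotient of~$\Lambda$, and $\Lambda/\ann B$ is a quotient of~$\kk\Delta$. The path algebra~$\kk\Delta$ is not strictly wild, so it is tame, and so is $\Lambda/\ann B$.
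\end{proof}

\section{Open problems}\label{S:Pbs}

The main question left open concerns the algebras that are neither tame nor strictly wild. We list it first.
\begin{itemize}
\item[(1)] Is there an~$n$ such that $\tors\Lambda$ satisfies \Rom{n} for every algebra~$\Lambda$ that is not strictly wild? Is this so at least for all~$\Lambda$ such that $\tors\Lambda$ is finite? (The modules~$E(x)$ of Section~\ref{S:Ext} need not be bricks, so our argument does not yield strict wildness.)

\item[(2)] What is the least~$n$ for which \Rom{n} holds in the torsion lattices of all tame algebras? How small can the lattice of Corollary~\ref{C:Geyer} be?

\item[(3)] Does some identity hold in the torsion lattices of all representation-finite algebras, and fail for some tame algebra?

\item[(4)] Does Theorem~\ref{T:Dich} extend to hereditary Artin algebras? (The arguments of Section~\ref{S:Indep} do not involve the ground field.)
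\end{itemize}

\end{document}
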